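\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\uff}{\operatorname{uff}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Nearly Tight Bounds for Universal One-Bit Support Recovery\\
with Bounded Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In universal one-bit compressive sensing, a single matrix $A$ must reveal the
support of every $k$-sparse $x\in\R^n$ through the signs of $Ax$. Acharya,
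Bhattacharyya and Kamath proved that this takes about $k^2$ measurements. Their
lower bound uses signals of unbounded condition number, and they asked what
happens when the condition number is at most $R$. We show that for $R\ge2$ and
$n\ge k^{10}$ the answer is $\min\{k^2,Rk^{3/2}\}$, up to logarithmic factors.
Our lower bound holds for every real matrix; for $R\ll\sqrt k$ it was previously
known for random matrices only.

For $0$-$1$ signals the answer is different. We show that $O(k\log k\log n)$
measurements suffice, which improves on $O(k^{3/2}\log\frac nk)$ and nearly meets
the counting bound. We also show that for unrestricted signals, ordinary Union
Free Families are essentially sufficient as well as necessary.
\end{abstract}

\section{Introduction}

Compressive sensing reconstructs a sparse signal from few linear measurements.
In the \emph{one-bit} model of Boufounos and Baraniuk~\cite{BB08}, the decoder
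sees only the signs of these measurements. That is, for a matrix
$A\in\R^{m\times n}$ and a signal $x\in\R^n$ with at most $k$ nonzero entries, it
receives $\sign(Ax)$.\footnote{We take $\sign(0)=0$, as in~\cite{ABK17}. A
two-valued sign changes the number of measurements by a factor of at most $2$.
Logarithms are to base $2$.} This paper is about \emph{universal} schemes, in
which one matrix serves a whole class of signals.

\begin{defn}[Support Recovery]
A matrix $A$ \emph{recovers supports} in a class of signals if any two signals
$x,y$ in the class with $\supp(x)\ne\supp(y)$ have $\sign(Ax)\ne\sign(Ay)$.
\end{defn}

\begin{defn}[Condition Number]
A signal $x$ has \emph{condition number} (or dynamic range) at most $R$ if
$|x_i|\le R|x_j|$ for all $i,j\in\supp(x)$. Let $M(n,k,R)$ be the least number of
rows in a matrix that recovers supports of all such $k$-sparse signals in $\R^n$.
\end{defn}

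The main result of Acharya, Bhattacharyya and Kamath~\cite{ABK17} is that, for
$n\ge k^2$,
\begin{equation}\label{eq:abk}
\Omega(k^2\log n/\log k)\le M(n,k,\infty)\le O(k^2\log n).
\end{equation}
The lower bound hides one coordinate by making the others arbitrarily large. They
left open the dependence on $R$, and singled out $0$-$1$ signals as their first
open problem.

Bansal, Bhattacharyya, Chaturvedi and Scarlett~\cite{BBCS22} deduced
$M(n,k,R)=O(Rk^{3/2}\log n)$ from~\cite{JLBB13}. They showed that i.i.d.\
Gaussian matrices need $\widetilde\Omega(Rk^{3/2})$ rows, under conditions that
include $R\le k^{1/2-\Omega(1)}$, and extended this to Rademacher matrices when
$R=1$. These results do not constrain designed matrices, for which the counting
bound $\Omega(k\log\frac nk)$ is the best that we know of. For $0$-$1$ signals,
Chung, Matsumoto and Mazumdar~\cite{CMM26} recently recorded that the gap between
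$k\log\frac nk$ and $k^{3/2}\log\frac nk$ was still open.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
Problem & Upper Bound & Lower Bound & Citation\\\hline\hline
Condition number $R\ge2$ & $O(\min\{k^2,Rk^{3/2}\}\log n)$
 & $\Omega(k\log\frac nk)$ & \cite{ABK17,BBCS22}\\
 & -- & $\Omega\big(\min\{\frac{k^2}{\log k},\frac{Rk^{3/2}}{\log^{5/2}k}\}\big)$
 & Theorem~\ref{thm:main}\\
 & -- & $\Omega\big(\min\{\frac{k^2\log n}{\log k},Rk\}\big)$
 & Theorem~\ref{thm:warm}\\\hline
$0$-$1$ signals & $O(k^{3/2}\log\frac nk)$ & $\Omega(k\log\frac nk)$
 & \cite{JLBB13,FGM19}\\
 & $O(k\log k\log n)$ & -- & Theorem~\ref{thm:binary}\\\hline
$\eps$-superset recovery & $O(\max\{\frac k\eps,k^{3/2}\}\log\frac nk)$
 & $\widetilde\Omega(k/\eps)$ & \cite{MMP22}\\
 & $O(\frac k\eps\log\frac{2n}k)$ & -- & Theorem~\ref{thm:super}\\\hline
\end{tabular}
\caption{Universal support recovery with arbitrary real matrices. The theorems
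give the ranges of $n$.}\label{tab}
\end{table}

\subsection{Our Results}

We determine the dependence on the condition number up to logarithmic factors,
and we do the same for $0$-$1$ signals. Table~\ref{tab} places the bounds next to
the earlier ones. Throughout, ``$k$ large'' means that $k$ exceeds an absolute
constant, and all implied constants are absolute.

\subsubsection{Signals with Bounded Condition Number}

Our main theorem makes no assumption on the matrix and needs only non-negative
signals.

\begin{restatable}[Lower bound for Support Recovery]{theorem}{mainthm}
\label{thm:main}
Let $k$ be large, $n\ge k^{10}$ and $R>1$. If $A\in\R^{m\times n}$ recovers
supports of all $k$-sparse signals with nonzero entries in $[1,R]$, then
\[
m=\Omega\left(\min\left\{\frac{k^2}{\log k},\
\frac{(R-1)k^{3/2}}{\log^{5/2}k}\right\}\right).
\]
\end{restatable}

With the upper bounds of~\cite{ABK17,BBCS22}, this gives, for all $R\ge2$ and
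$n\ge k^{10}$,
\[
\Omega\big(\min\{k^2,Rk^{3/2}\}/\log^{5/2}k\big)\le M(n,k,R)\le
O\big(\min\{k^2,Rk^{3/2}\}\log n\big).
\]
So the quadratic barrier sets in at $R\approx\sqrt k$. The next theorem shows
that the lower bound in~\eqref{eq:abk} holds with no logarithmic loss as soon as
$R\ge k\log n/\log k$, unless $n$ is doubly exponential in $k$.

\begin{restatable}[Lower bound without logarithmic loss]{theorem}{warmthm}
\label{thm:warm}
Let $k$ be large, $k^2\le n\le2^{2^{k/4}}$ and $R>1$. If $A\in\R^{m\times n}$
recovers supports of all $k$-sparse signals with nonzero entries in $[1,R]$, then
$m=\Omega(\min\{k^2\log n/\log k,\ (R-1)k\})$.
\end{restatable}

By Theorem~\ref{thm:main}, even entries in $[1,1.01]$ force about $k^{3/2}$
measurements. When the nonzero entries are all equal, a designed matrix does much
better.

\begin{restatable}[Upper bound for $0$-$1$ signals]{theorem}{binarythm}
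\label{thm:binary}
For $2\le k\le n$, some matrix with $O(k\log k\log n)$ rows recovers supports of
all $x\in\{0,1\}^n$ with at most $k$ ones.
\end{restatable}

\subsubsection{Unrestricted Signals}

Our last theorem extends the upper bound in~\eqref{eq:abk}, which is its case
$\eps=1/(2k)$, to decoders that may report false positives. It removes the term
$k^{3/2}$ from the bound of Matsumoto, Mazumdar and Pal~\cite{MMP22}.

\begin{restatable}[Upper bound for Superset Recovery]{theorem}{superthm}
\label{thm:super}
For $1\le k\le n$ and $0<\eps\le1$, there is a $0$-$1$ matrix $A$ with
$O(\frac k\eps\log\frac{2n}k)$ rows such that for every $k$-sparse $x\in\R^n$ one
can compute from $\sign(Ax)$ a set $H\supseteq\supp(x)$ with
$|H|\le(1+\eps)|\supp(x)|$, in time $O(\frac n\eps\log\frac{2n}k)$.
\end{restatable}

\paragraph{Comparison to Union Free Families.}
Let $\uff(n,k)$ be the least $m$ for which there are $n$ subsets of $[m]$, none
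contained in the union of $k$ others. It is known that
$\uff(n,k)=\Omega(k^2\log n/\log k)$ for $n\ge k^2$~\cite{DR82,Fur96}. The lower
bound in~\eqref{eq:abk} comes from the inequality $M(n,k,\infty)\ge\uff(n,k-1)$
of~\cite{ABK17}, while the upper bound uses a stronger, robust kind of family.
Theorem~\ref{thm:super} makes robustness unnecessary.

\begin{restatable}{cor}{uffcor}\label{cor:uff}
For $k$ large and $n\ge k^2$,
\[
M(n,k,\infty)\le\big(1+O(1/\log k)\big)\,\uff\big(n,k+\lceil\log^2k\rceil\big).
\]
\end{restatable}

We do not close the factor $\log k$ in~\eqref{eq:abk}. Corollary~\ref{cor:uff}
shows that doing so amounts to closing the corresponding long-standing gap for
Union Free Families.

\section{Upper Bounds for Support Recovery}

Here we prove Theorems~\ref{thm:binary} and~\ref{thm:super} and
Corollary~\ref{cor:uff}. Both theorems use a standard random expander, of the same
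kind as the list union-free families in~\cite{MMP22}. For sets $B_1,\dots,B_n$
and $J\subseteq[n]$, write $B(J)=\bigcup_{j\in J}B_j$.

\begin{lem}[Existence of expanding families]\label{lem:exp}
Let $1\le r\le n$ and $0<\eps\le1$. There are sets $B_1,\dots,B_n$ of size
$d=O(\eps^{-1}\log\frac{2n}r)$ in a ground set of size $O(rd)$ such that
\[
|B(J)\setminus B(S)|\ge\tfrac{31}{32}\,d|J|
\]
for all disjoint $S,J\subseteq[n]$ with $|S|+|J|\le r$ and $|J|\ge\eps|S|$.
\end{lem}

\begin{proof}
Put $h=\log(2n/r)\ge1$ and $d=\lceil64h/\eps\rceil$. Take $d$ groups of
$q=2^{64}r$ elements, and let each $B_j$ pick an independent uniform element from
each group. Fix $S$ and $J\ne\emptyset$ as above, and put $s=|S|+|J|$, so
$|J|\ge\eps s/2$. Expose the choices for $S$ and then the $d|J|$ choices for $J$.
Each of the latter repeats an exposed element with conditional probability at
most $s/q$. Hence at least $d|J|/32$ repeats occur with probability at most
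\[
2^{d|J|}(s/q)^{d|J|/32}=(2^{-32}s/r)^{d|J|/32}\le(2^{-32h}s/r)^s .
\]
There are at most $(2en/s)^s$ pairs for each $s$, and
$\sum_{s\ge1}(e2^{-31h})^s<1$.
\end{proof}

Call an element \emph{unique for $J$} if it lies in exactly one $B_j$ with
$j\in J$. Taking $S=\emptyset$ shows that at least
$2|B(J)|-d|J|\ge\frac{15}{16}d|J|$ elements are unique for $J$ whenever
$|J|\le r$.

\subsection*{Recovery of $0$-$1$ signals}

We treat each scale $\ell$ of Hamming distance separately. Signals at distance
about $\ell$ are told apart by $O(\ell\log n)$ subset averages, and each average
needs only $O(k/\ell)$ thresholds. The collision count in the proof is the one
used in expander-based compressive sensing~\cite{BGIKS08}.

\binarythm*

\begin{proof}
For each power of two $\ell<4k$, take the family of Lemma~\ref{lem:exp} with
$\eps=1$ and $r=\min\{2\ell,n\}$. For a ground element $b$, put
$P_b=\{j:b\in B_j\}$. Include in $A$ the rows
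\[
\one_{P_b}-\theta\one_{[n]}\qquad\text{for all $b$ and all }
\theta\in\tfrac1{2k}\mathbb Z\cap\big[0,\tfrac4\ell+\tfrac1{2k}\big].
\]
Each of the $O(\log k)$ scales contributes $O(k\log n)$ rows. Add the row
$\one_{[n]}$, which detects the zero signal.

\textbf{Correctness.} Let $S\ne T$ be supports with $1\le|S|\le|T|\le k$. Put
$D=S\triangle T$ and use the scale with $|D|\le\ell<2|D|$. Write
\[
p_b=|S\cap P_b|/|S|,\qquad p'_b=|T\cap P_b|/|T|,\qquad n_b=|S\cap T\cap P_b|.
\]
Row $(b,\theta)$ returns $\sign(p_b-\theta)$ on $\one_S$ and $\sign(p'_b-\theta)$
on $\one_T$.

If $J$ is disjoint from $D$ and $|J|\le\ell$, then
\[
\sum_{j\in J}|B_j\cap B(D)|\le d|J\cup D|-|B(J\cup D)|\le d\ell/16 .
\]
Splitting $S\cap T$ into such sets gives
$\sum_{b\in B(D)}n_b\le d(|S|+\ell)/16$. If $n_b>|S|/(2\ell)$, then also
$n_b\ge1$, so $n_b\ge(|S|+\ell)/(3\ell)$. This therefore happens for at most
$6d\ell/32$ elements of $B(D)$. Since $\sum_bp_b=d$, at most $8d\ell/32$ elements
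have $p_b>4/\ell$. At least $15d\ell/32$ elements are unique for $D$. So some $b$
is unique for $D$ and has $n_b\le|S|/(2\ell)$ and $p_b\le4/\ell$. For this $b$,
\[
|p_b-p'_b|\ge\frac1{|T|}-n_b\Big(\frac1{|S|}-\frac1{|T|}\Big)
\ge\frac1{|T|}-\frac{|S|}{2\ell}\cdot\frac{\ell}{|S||T|}\ge\frac1{2k}.
\]
The closed interval of length $1/(2k)$ that starts at $p_b$ and points towards
$p'_b$ contains one of our thresholds $\theta$. For it,
$\sign(p_b-\theta)\ne\sign(p'_b-\theta)$.
\end{proof}

\subsection*{Recovery of unrestricted signals}

For signed signals, a zero measurement may be caused by cancellation.
Algorithm~\ref{alg} deals with this by distrusting every measurement that involves
a coordinate already selected. It is Viderman's erasure-finding procedure for
expander codes~\cite{Vid13}, applied to real signals.

\begin{algorithm}[h]
\KwIn{$P=\supp(\sign(Ax))$}
$H\gets\emptyset$\;
\While{some $j\notin H$ has $|B_j\setminus(P\cup B(H))|\le d/2$}{
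 $H\gets H\cup\{j\}$\;}
\KwOut{$H$}
\caption{Superset recovery}\label{alg}
\end{algorithm}

\superthm*

\begin{proof}
Apply Lemma~\ref{lem:exp} with $r=\min\{2k+1,n\}$, let $A$ have columns
$\one_{B_j}$, and run Algorithm~\ref{alg}. Put $S=\supp(x)$, so that
$P\subseteq B(S)$.

\textbf{Correctness.} Suppose $|H\setminus S|>\eps|S|$, and let $J$ consist of the
first $\lfloor\eps|S|\rfloor+1$ indices selected outside $S$. Each has at most
$d/2$ elements outside $B(S)$ and the sets of its predecessors in $J$. So
$|B(J)\setminus B(S)|\le d|J|/2$, contradicting Lemma~\ref{lem:exp}.

Suppose next that $J=S\setminus H$ is nonempty at termination. For some $j\in J$,
more than $d/2$ elements of $B_j$ are unique for $J$. If such an element $b$ is
outside $B(H)$, then $(Ax)_b=x_j\ne0$, so $b\in P$. Thus $j$ satisfies the loop
condition, a contradiction.

\textbf{Efficiency.} Keep a counter for each $|B_j\setminus(P\cup B(H))|$. Each of
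the $nd$ incidences causes at most one update.
\end{proof}

\uffcor*

\begin{proof}
Put $\ell=\lceil\log^2k\rceil$. Theorem~\ref{thm:super} with $\eps=\ell/k$ finds
$H\supseteq\supp(x)$ with $|H|\le k+\ell$. It uses $O(k^2\log n/\log^2k)$ rows,
which is $O(\uff(n,k+\ell)/\log k)$. Append the incidence matrix of a family
attaining $\uff(n,k+\ell)$. For each $j\in H$, one of the new rows meets $H$ in
$j$ alone, and so returns $\sign(x_j)$.
\end{proof}

\section{Lower Bounds for Support Recovery}

Let $a_1,\dots,a_m$ be the rows of $A$. Both lower bounds find a column $j$, a
signal $x$ with $x_j=0$, and a vector $u$ with $u_j=1$ such that
\begin{equation}\label{eq:hide}
|\ip{a_l,x}|\ge2|\ip{a_l,u}|\qquad\text{for every row }l .
\end{equation}
Then $x$ and $x+u$ have different supports and the same measurements.
Geometrically, $x$ has to avoid $m$ planks while staying inside a cube.

We begin with Theorem~\ref{thm:warm}, where $u=e_j$ and the following theorem
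supplies $x$.

\begin{lem}[Ball's plank theorem~\cite{Bal91}]\label{lem:ball}
Let $\phi_l$ be finitely many norm-one linear functionals on a real normed space,
let $b_l\in\R$, and let $\gamma_l>0$ satisfy $\sum_l\gamma_l\le1$. Then some $\xi$
in the closed unit ball has $|\phi_l(\xi)-b_l|\ge\gamma_l$ for all $l$.
\end{lem}

The support is chosen by a variant of the own-subset argument~\cite{Fur96}, in the
spirit of Kierstead's bounds on order dimension~\cite{Kie96}.

\warmthm*

\begin{proof}
Suppose $1\le m\le c\min\{k^2\log n/\log k,(R-1)k\}$ for a small constant $c$.
Split $[n]$ into blocks of size $\lfloor k/2\rfloor+1$, ignoring the remainder.
For $j$ in a block $T$, put $\omega(j)=\sum_l|A_{lj}|/\|a_l|_T\|_1$, with $0/0=0$.
These numbers sum to at most $m$ on each block. By Markov's inequality, at least
$n/2$ columns have $\omega(j)\le8m/k$.

Let $t=\lceil256m/k^2\rceil$. Say that $j$ \emph{owns} a nonempty set $Z$ of at
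most $t$ rows if, for each $i\ne j$, more than half of the rows $l\in Z$ have
$|A_{lj}|>|A_{li}|$. A set has at most one owner. If $t=1$, there are
$m\le k^2/256<n/2$ such sets. Otherwise $t\le512c\log n/\log k$, and there are at
most $(em/t)^t\le k^{2t}<n/2$. So we can fix a column $j$ that owns nothing and
has $\omega(j)\le8m/k$. Let $T$ be its block.

Start with $S=T\setminus\{j\}$, and call row $l$ \emph{exposed} if
$|A_{lj}|>\|a_l|_S\|_1$. At most $2\omega(j)\le16m/k$ rows are exposed. While any
remain, let $Z$ consist of $t$ of them (or all, if there are fewer), and add to
$S$ a column $i\ne j$ with $|A_{li}|\ge|A_{lj}|$ for at least half of the
$l\in Z$. Those rows are no longer exposed. As $t\le\log n\le2^{k/4}$, the number
of steps is at most
\[
32m/(kt)+\log t+1\le k/8+k/4+1 .
\]
At the end, $|S|\le k-1$ and $\|a_l|_T\|_1\le2\|a_l|_S\|_1$ for every $l$.

Write $x=\frac{R+1}2\one_S+\frac{R-1}2\xi$ with $\xi\in[-1,1]^S$. For $u=e_j$ and a
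row with $A_{lj}\ne0$, condition~\eqref{eq:hide} has the form in
Lemma~\ref{lem:ball}, with
\[
\phi_l=\frac{a_l|_S}{\|a_l|_S\|_1},\qquad
\gamma_l=\frac{4|A_{lj}|}{(R-1)\|a_l|_S\|_1}.
\]
Since $\sum_l\gamma_l\le8\omega(j)/(R-1)\le1$, a suitable $\xi$ exists. Both $x$
and $x+e_j$ are $k$-sparse with nonzero entries in $[1,R]$, a contradiction.
\end{proof}

To gain a further factor of $\sqrt k$, we let $u$ use other columns to cancel part
of column $j$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item We define a \emph{hiding scheme}, from which a random walk
produces~\eqref{eq:hide}. The distance that a coordinate travels is controlled by
its \emph{load}.
\item We find a column $j$ for which half of all supports in a large product family
carry a hiding scheme of constant total load.
\item We average such schemes to get one with fewer than $k$ columns, each of load
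$O(\log k/k)$.
\end{enumerate}

\subsection*{From hiding schemes to indistinguishable signals}

\begin{defn}[Hiding Scheme]
Let $j\in[n]$ and $0<\beta\le1$. A \emph{$(j,\beta)$-hiding scheme} consists of a
vector $u\in\R^n$ with $u_j=1$ and positive semidefinite $n\times n$ matrices
$\Gamma_1,\dots,\Gamma_m$ whose sum $\Gamma$ satisfies $\Gamma_{jj}=0$ and
\begin{equation}\label{eq:scheme}
a_l^\top\Gamma_la_l\ge\beta\big(a_l^\top\Gamma a_l+\ip{a_l,u}^2\big)
\qquad\text{for all }l .
\end{equation}
A vector $w\in\R^n$ is a \emph{$(j,\beta)$-load} if $w_j=0$ and some such scheme
has $w_i\ge\Gamma_{ii}+u_i^2$ for all $i\ne j$.
\end{defn}

All these constraints are convex in $(u,\Gamma_1,\dots,\Gamma_m,w)$, so the
$(j,\beta)$-loads form a convex set. The next lemma takes the place of Bang's
lemma~\cite{Ban51}. Its walk repairs one violated row at a time, much as the
algorithm of Moser and Tardos~\cite{MT10} does.

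\begin{lem}\label{lem:walk}
Let $w$ be a $(j,\beta)$-load with $|\supp(w)|\le k-1$ and
$\|w\|_\infty\le\lambda$, where $\lambda>0$ and $k\ge2$. If
$R-1\ge64\sqrt\lambda\,\lceil\log k\rceil/\beta$, then $A$ does not recover
supports of $k$-sparse signals with nonzero entries in $[1,R]$.
\end{lem}

\begin{proof}
A row with $a_l^\top\Gamma_la_l=0$ has $\ip{a_l,u}=0$ and can be ignored. For the
other rows, put
\[
\zeta_l=\frac{4\,\Gamma_la_l}{\sqrt{\beta\,a_l^\top\Gamma_la_l}},\qquad
g_l=\ip{a_l,\zeta_l}>0 .
\]
By Cauchy--Schwarz, $\zeta_l\zeta_l^\top\preceq(16/\beta)\Gamma_l$. Together
with~\eqref{eq:scheme}, this gives
\begin{equation}\label{eq:steps}
g_l\ge4|\ip{a_l,u}|,\qquad
\sum_{l'}\ip{a_l,\zeta_{l'}}^2\le g_l^2/\beta,\qquad
\sum_l(\zeta_l)_i^2\le16w_i/\beta\quad(i\in[n]).
\end{equation}
Start a walk at an arbitrary point $X_0$. If $|\ip{a_l,X_t}|<g_l/2$ for some $l$,
take the least such $l$ and set $X_{t+1}=X_t\pm\zeta_l$ with a fair random sign.
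Call this an $l$-step. If there is no such $l$, the walk has halted and
$X_{t+1}=X_t$. The walk is a martingale and a Markov chain.

Fix a time $\tau$. Let $N_l$ be the expected number of $l$-steps before $\tau$, and
let $N=\max_lN_l$. An $l$-step takes $|\ip{a_l,X_t}|$ from below $g_l/2$ to a value
of conditional mean $g_l$. By convexity, no other step decreases it in conditional
mean. Martingale increments are orthogonal, so
\[
\frac{N_lg_l}2\le\E|\ip{a_l,X_\tau-X_0}|
\le\Big(\sum_{l'}N_{l'}\ip{a_l,\zeta_{l'}}^2\Big)^{1/2}\le g_l\sqrt{N/\beta}.
\]
Hence $N\le4/\beta$ for every $\tau$, and the walk halts almost surely. Its final
point satisfies~\eqref{eq:hide} by the first inequality in~\eqref{eq:steps}.

Put $\Delta=8\sqrt\lambda/\beta$. By~\eqref{eq:steps}, each coordinate has jumps of
size at most $\Delta$ and $\E(X_\tau-X_0)_i^2\le\Delta^2$. By Kolmogorov's
inequality, it ever moves $2\Delta$ from its start with probability at most $1/4$.
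This holds for every starting point. Restart the walk each time the coordinate has
moved $2\Delta$; it has then moved at most $3\Delta$. The strong Markov property
shows that it ever moves more than $3\Delta h$ with probability at most $4^{-h}$.

Now take $X_0=\frac{R+1}2\one_{\supp(w)}$ and $h=\lceil\log k\rceil$. Coordinates
outside $\supp(w)$ never move. By a union bound, some run halts at a point $x$ with
$\|x-X_0\|_\infty\le3\Delta h$. The vector $u$ is supported on $\supp(w)\cup\{j\}$
and has $|u_i|\le\Delta$ for $i\ne j$. Since $4\Delta h\le(R-1)/2$, both $x$ and
$x+u$ are $k$-sparse with nonzero entries in $[1,R]$.
\end{proof}

\subsection*{Finding many hiding schemes}

We first normalize the rows on each possible support. The construction is a
regularized form of Forster's radial isotropic position~\cite{For02}, reached by an
iteration like the one for Lewis weights~\cite{CP15}. We regard $\R^S$ as a
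subspace of $\R^n$.

\begin{lem}\label{lem:body}
Let $\alpha>0$. There are compact convex sets $E(S)\subseteq\R^S$, for
$S\subseteq[n]$, symmetric about the origin, such that, with
$\sigma_l(S)=\max_{\xi\in E(S)}|\ip{a_l,\xi}|$:
\begin{enumerate}
\item[(i)] $E(S)\subseteq E(S')$ whenever $S\subseteq S'$;
\item[(ii)] $\|\xi\|_2^2+\alpha\sum_{l:\sigma_l(S)>0}\ip{a_l,\xi}^2/\sigma_l(S)^2\le1$
for all $\xi\in E(S)$;
\item[(iii)] $\sum_{i\in S}\max_{\xi\in E(S)}\xi_i^2\ge|S|-\alpha m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b_l=a_l|_S$, and let $E_0$ be the unit ball of $\R^S$. Given $E_t$, put
$\sigma_{l,t}=\max_{E_t}|\ip{b_l,\xi}|$ and
\[
H_t=I+\alpha\sum_l\frac{b_lb_l^\top}{\sigma_{l,t}^2+2^{-t}},\qquad
E_{t+1}=\{\xi\in\R^S:\xi^\top H_t\xi\le1\}.
\]
By induction, $E_t$ decreases with $t$ and increases with $S$. Set
$E(S)=\bigcap_tE_t$, which gives (i). By compactness, the maximum of a continuous
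function on $E_t$ tends to its maximum on $E(S)$. This gives (ii). Finally,
$\max_{E_{t+1}}\ip{b,\xi}^2=b^\top H_t^{-1}b$ for every $b$, so
\[
|S|=\operatorname{tr}(H_t^{-1}H_t)
=\sum_{i\in S}\max_{E_{t+1}}\xi_i^2
+\alpha\sum_l\frac{\sigma_{l,t+1}^2}{\sigma_{l,t}^2+2^{-t}}
\le\sum_{i\in S}\max_{E_{t+1}}\xi_i^2+\alpha m .
\]
Letting $t\to\infty$ gives (iii).
\end{proof}

From now on, a tuple of columns also stands for the set of its entries.

\begin{lem}\label{lem:many}
Let $k$ be large, $n\ge k^{10}$ and $k/2\le m\le ck^2/\log k$, where $c>0$ is a
small absolute constant. There are a column $j$, a number
$\beta=\Omega(k/(m\log k))$ in $(0,1]$, and sets $U_1,\dots,U_K\subseteq[n]$ with
$K\le k/4$ and $|U_r|\ge k^8$, with the following property. At least half of the
tuples in $U_1\times\dots\times U_K$ have distinct entries and contain the support
of a $(j,\beta)$-load $w$ with $\|w\|_1\le8$.
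\end{lem}

\begin{proof}
Set
\[
L=\lceil5\ln(4k^2)\rceil,\qquad s=\lfloor k/(8L)\rfloor,\qquad
\alpha=s/(20m),\qquad\beta=\alpha/50,
\]
and take the sets $E(\cdot)$ of Lemma~\ref{lem:body}. Call $j$ \emph{free} over $S$
if some $v\in E(S\cup\{j\})$ has $v_j=1/2$. Say that $S$ \emph{masks $j$ in row
$l$} if there are $v,\eta\in E(S\cup\{j\})$ with
\[
v_j=1/2,\qquad\eta_j=0,\qquad|\ip{a_l,v}|\le|\ip{a_l,\eta}| .
\]
By (i), masking persists when $S$ grows.

\textbf{Few rows are unmasked.} Let $j$ be free over $S$. Write $E=E(S\cup\{j\})$
and $\sigma_l=\sigma_l(S\cup\{j\})$, and let $\sigma'_l$ be the maximum of
$|\ip{a_l,\eta}|$ over $\eta\in E$ with $\eta_j=0$. Take any $v\in E$ with
$v_j=1/2$. For $\xi\in E$, the vector $\xi-2\xi_jv$ lies in $3E$ and vanishes at
$j$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_l\le3\sigma'_l+2|\ip{a_l,v}| .
\end{equation}
In an unmasked row, $\sigma'_l<|\ip{a_l,v}|$, so $0<\sigma_l<5|\ip{a_l,v}|$.
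Applying (ii) to $v$ shows that at most $25/\alpha$ rows are unmasked.

\textbf{Masking every row gives a scheme.} Suppose $S$ masks $j$ in every row.
By~\eqref{eq:sigma}, for each $l$ there is $\eta_l\in E$ that vanishes at $j$ and
has $|\ip{a_l,\eta_l}|\ge\sigma_l/5$. Fix $u\in2E$ with $u_j=1$. A row with
$\sigma_l=0$ vanishes on $E$, and we give it $\Gamma_l=0$. On the other rows define
\[
P_{ll'}=\alpha\ip{a_l,\eta_{l'}}^2/\sigma_l^2,\qquad
p_l=\alpha\ip{a_l,u}^2/\sigma_l^2 .
\]
By (ii), the column sums of $P$ are at most $1$, and $\|p\|_1\le4$. So
$\theta=\sum_{h\ge0}(P/2)^hp/2$ is non-negative, has $\|\theta\|_1\le4$, and
satisfies $\theta=(P\theta+p)/2$. With $\Gamma_l=\theta_l\eta_l\eta_l^\top$,
\[
a_l^\top\Gamma_la_l\ge\frac{\theta_l\sigma_l^2}{25}
=\frac\alpha{50}\big(a_l^\top\Gamma a_l+\ip{a_l,u}^2\big).
\]
This is a $(j,\beta)$-hiding scheme. Its smallest load is supported on $S$ and has
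sum at most $\|\theta\|_1+\|u\|_2^2\le8$.

\textbf{Choosing $j$.} Let $X$ consist of $s$ independent uniform columns. By (ii)
and (iii), in any set of $s+1$ columns at most $\frac43\alpha m=s/15$ fail to be
free over the rest. Hence an independent uniform column fails to be free over $X$
with probability at most $1/15+k^2/n\le1/8$. Call a column \emph{regular} if it is
free over $X$ with probability at least $3/4$. At least $n/2$ columns are regular.

Say that $i\ne j$ \emph{helps} $j$ in row $l$ if $X\cup\{i\}$ masks $j$ in row $l$
with probability at least $1/5$. Let $i\ne j$ be regular. With probability at least
$1/2-2s/n\ge2/5$, both lie outside $X$ and are free over it, with witnesses $v^i$
and $v^j$. Both witnesses lie in $E(X\cup\{i,j\})$, and $v^i_j=v^j_i=0$. If
$|\ip{a_l,v^j}|\le|\ip{a_l,v^i}|$, then $X\cup\{i\}$ masks $j$ in row $l$.
Otherwise $X\cup\{j\}$ masks $i$ in row $l$. So in each row, one of $i,j$ helps the
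other.

If $z$ regular columns each have fewer than $k^8$ helpers in a given row, it
follows that $\binom z2\le z(k^8-1)$, so $z<2k^8$. Since $2k^8m<n/2$, we can fix a
regular $j$ with at least $k^8$ helpers in every row.

\textbf{Choosing the sets.} Let $Z$ be the set of rows in which $X$ masks $j$ with
probability less than $1/5$. For each $l\in Z$, with probability more than $1/2$
the column $j$ is free over $X$ and unmasked in row $l$. Hence
$|Z|\le50/\alpha=1000m/s\le k/8$, provided $c$ is small enough.

Take $Ls$ of the sets $U_r$ equal to $[n]$, and for each $l\in Z$ take one equal to
the set of helpers of $j$ in row $l$. Then $K\le k/4$. A uniform tuple consists of
$L$ independent copies of $X$ and an independent helper for each row of $Z$. It
leaves a given row unmasked with probability at most $(4/5)^L\le1/(4m)$. It has a
repeated entry with probability at most $k^2/k^8\le1/4$. So at least half of the
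tuples have distinct entries and mask $j$ in every row.
\end{proof}

\subsection*{Spreading the load}

The loads in Lemma~\ref{lem:many} may be concentrated on a few columns. Averaging
loads with unrelated supports would spread them, but would destroy sparsity. We
instead average loads whose supports nearly agree. The next lemma does not involve
$A$. Its use of sprinkling and minimal witnesses is inspired by work on sunflowers
and thresholds~\cite{ALWZ21,PP24}.

\begin{lem}\label{lem:flat}
Let $k$ be large and $K\le k$, and let $U_1,\dots,U_K\subseteq[n]$ have size at
least $k^8$. Let $\mathcal W\subseteq\R^n$ be a convex set of non-negative vectors
of sum at most $1$. Suppose a set $\mathcal G$ of at least half of the tuples in
$\prod_rU_r$ is such that each has distinct entries and contains the support of a
member of $\mathcal W$. Then some $w\in\mathcal W$ has
\[
|\supp(w)|\le K+k/2,\qquad\|w\|_\infty\le16\log k/k .
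\]
\end{lem}

\begin{proof}
Put $\mathcal W_t=\{w\in\mathcal W:\|w\|_\infty\le2^{-t}\}$ and
\[
s_t=4t2^t,\qquad q_t=2t(t+1)2^t,\qquad\rho=k^{-4},\qquad\delta=3k^{-2}\log k .
\]
Let $T$ be the largest integer with $s_T\le k/2$. Then $2^{-T}\le16\log k/k$ and
$q_T\le k\log k$. Let $S$ be a uniform tuple. Independently, give each column an
independent uniform label in $(0,1]$, and let $Y_q$ be the set of columns with
label at most $q\rho$. We prove the following for $0\le t\le T$.
\begin{quote}
$(*_t)$ Outside an event of probability at most $q_t\delta$, if $S\in\mathcal G$
then some $w\in\mathcal W_t$ has $\supp(w)\subseteq S\cup Y_{q_t}$ and
$|\supp(w)\setminus S|\le s_t$.
\end{quote}
The hypothesis gives $(*_0)$, and $(*_T)$ implies the lemma because
$q_T\delta<1/2$.

Assume $(*_t)$ with $t<T$. For $w\in\mathcal W_t$, let $F(w)=\{i:w_i>2^{-t-1}\}$, so
$|F(w)|\le2^{t+1}$. For $S\in\mathcal G$, define
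\[
V_q(S)=\min\big\{|\supp(w)\setminus S|+2|F(w)\cap S|\ :\
w\in\mathcal W_t,\ \supp(w)\subseteq S\cup Y_q\big\},
\]
with $\min\emptyset=\infty$. Call $S\in\mathcal G$ \emph{stuck at $q$} if $V_q(S)$
is finite and every minimizer $w$ has $F(w)\cap S\ne\emptyset$. We claim that for
each integer $0\le q<q_T$,
\begin{equation}\label{eq:stuck}
\Pr\big[S\text{ is stuck at }q\text{ and }V_{q+1}(S)\ge V_q(S)\big]\le\delta .
\end{equation}

To prove this, condition on $Y_q$. For each stuck tuple $S$, fix a minimizer $w^S$
and a position $r$ with $S_r\in F(w^S)$. Group the stuck tuples by this position
and by their entries in all other positions. Order each group by non-decreasing
$V_q$. The first $k^5$ members of all groups together have probability at most
$\sum_rk^5/|U_r|\le k^{-2}$. Any other stuck tuple $S$ has at least $k^5$
predecessors in its group, and their $r$-th entries are distinct. Except with
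probability $(1-\rho)^{k^5}\le e^{-k}$, one such predecessor $S'$ has
$S'_r\in Y_{q+1}$. Also, without the conditioning,
$\Pr[S\cap Y_q\ne\emptyset]\le Kq\rho\le k^{-2}\log k$. These three exceptions have
total probability at most $\delta$.

Outside them, test $w^{S'}$ in the definition of $V_{q+1}(S)$. Its support lies in
$S'\cup Y_q\subseteq S\cup Y_{q+1}$ and does not contain $S_r$. The column $S'_r$
costs $2$ for $S'$, but it costs only $1$ for $S$, since $S'_r\notin S$. Every other
column costs the same. So $V_{q+1}(S)\le V_q(S')-1<V_q(S)$,
proving~\eqref{eq:stuck}.

Put $h=s_t+2^{t+2}$, so that $s_{t+1}=2h$ and $q_{t+1}=2(q_t+h)$. The vector in
$(*_t)$ shows that $V_{q_t}(S)\le h$. Apply~\eqref{eq:stuck} for $q_t\le q<q_t+h$,
and note that a tuple with $V_q(S)=0$ is not stuck. Outside an event of probability
$(q_t+h)\delta$, a tuple $S\in\mathcal G$ is therefore not stuck at some
$q\in[q_t,q_t+h]$. This yields $w\in\mathcal W_t$ with
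\[
\supp(w)\subseteq S\cup Y_{q_t+h},\qquad|\supp(w)\setminus S|\le h,\qquad
w_i\le2^{-t-1}\ \text{ for }i\in S .
\]
The set $Y'=Y_{q_{t+1}}\setminus Y_{q_t+h}$ has the same joint law with $S$ as
$Y_{q_t+h}$. So, outside a second event of that probability, there is also such a
vector $w'$ with $Y'$ in place of $Y_{q_t+h}$. The supports of $w$ and $w'$ are
disjoint outside $S$. Hence $(w+w')/2\in\mathcal W_{t+1}$, and it has at most $2h$
nonzero entries outside $S$. This proves $(*_{t+1})$.
\end{proof}

\subsection*{Completing the proof}

\mainthm*

\begin{proof}
The $0$-$1$ signals on the first $k$ coordinates have distinct measurements, so
$3^m\ge2^k$ and $m\ge k/2$. If $m>ck^2/\log k$, we are done. Otherwise take $j$,
$\beta$ and $U_1,\dots,U_K$ from Lemma~\ref{lem:many}. Apply Lemma~\ref{lem:flat}
to the convex set
\[
\mathcal W=\{w/8:w\text{ is a $(j,\beta)$-load and }\|w\|_1\le8\}.
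\]
We obtain a load with at most $3k/4\le k-1$ nonzero entries, each at most
$\lambda=128\log k/k$. Since $A$ recovers supports, Lemma~\ref{lem:walk} forces
\[
R-1<\frac{64\sqrt\lambda\,\lceil\log k\rceil}{\beta}
=O\left(\frac{m\log^{5/2}k}{k^{3/2}}\right).\qedhere
\]
\end{proof}

\section{Open Problems}

Besides the factor $\log k$ in~\eqref{eq:abk}, three questions remain. First,
Theorem~\ref{thm:main} gives the correct powers of $k$ and $R$, but its bound does
not grow with $n$. We have also not optimized the requirement $n\ge k^{10}$.

\begin{open}
For $2\le R\le\sqrt k$ and $n\ge k^2$, is
$M(n,k,R)\ge Rk^{3/2}\log n/(\log k)^{O(1)}$?
\end{open}

For $n\ge k^2$, Theorem~\ref{thm:binary} is within a factor $O(\log k)$ of the
counting bound. It makes no claim about decoding time.

\begin{open}
Do $O(k\log n)$ measurements suffice for $0$-$1$ signals, ideally with a fast
decoder?
\end{open}

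The proof of Theorem~\ref{thm:binary} uses non-negativity to simulate thresholds,
and Theorem~\ref{thm:main} needs $R>1$. Neither covers signed signals with $R=1$.

\begin{open}
How many measurements are needed for $k$-sparse signals in $\{-1,0,1\}^n$?
\end{open}

\end{document}
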